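\documentclass[leqno,twoside,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[Sharp rates and the Wiener criterion for Tug-of-War]
{The obstacle problem for the $p$-laplacian via Tug-of-War:\\ the sharp rate of convergence and the Wiener criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the values of tug-of-war with noise and optimal stopping approximate the solution of the obstacle problem for the $p$-Laplacian, $1<p<\infty$, with an error bounded by the moduli of continuity of the solution and of the obstacle, evaluated at the step size. The constant does not depend on the domain, critical points are allowed, and the rate is sharp. We deduce that a boundary point is game-regular if and only if it satisfies the Wiener criterion, which settles a problem of Peres and Sheffield, and that the game values converge locally uniformly in every bounded open set.
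\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\geq 2$, be open and bounded. Let $F,\Psi:\R^N\to\R$ be bounded and uniformly continuous, with $\Psi\leq F$ outside $\Omega$. For $1<p<\infty$, consider the obstacle problem:
\begin{equation}\label{obstacle}
\min\big(-\Delta_p u,\ u-\Psi\big)=0\quad\mbox{in }\Omega,\qquad u=F\quad\mbox{in }\R^N\setminus\Omega .
\end{equation}
In the linear case $p=2$, one approximates $u$ by optimally stopping the random walk whose steps are uniform in $B_\epsilon(0)$. The error is then easy to estimate, because a superharmonic function is an exact supermartingale along the walk, as long as the walk keeps away from $\partial\Omega$.

For $p\neq2$ the walk is replaced by a game and this exactness is lost. Taylor's formula does not make up for it: at a critical point of a $p$-harmonic function, even the asymptotic mean value property may fail \cite{ACP}. The aim of this paper is to show that exactness is restored by changing the function by no more than a constant times its oscillation at scale $\epsilon$. This yields both the rate of convergence and the description of the domains in which the games converge.

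We treat two standard games together. In both, a fair coin is tossed at each turn. If the token is at $x_n\in\Omega$, the winner picks a vector $z$ in the unit ball, and the token moves to $x_{n+1}=x_n+\epsilon y$, where $y$ is drawn from a probability measure $\mu_z$.

\smallskip

\textbf{Game A} (Manfredi, Parviainen and Rossi \cite{MPR}). Here $p\geq 2$, $|z|<1$, and:
$$\mu_z=\alpha\,\delta_z+\beta\,\frac{\mathcal{L}_N\lfloor B_1(0)}{|B_1(0)|},\qquad \alpha=\frac{p-2}{N+p},\quad\beta=\frac{N+2}{N+p}.$$
We put $\Lambda=1$. When $p=2$ the players have no influence and the token does not see null sets, such as a slit in a disc, so some hypothesis on $\Omega$ is unavoidable. \emph{In this one case} we assume throughout that $|B_t(y)\setminus\Omega|\geq c_\Omega|B_t(y)|$ for some $c_\Omega>0$ and all $y\in\partial\Omega$, $t>0$, and we let constants depend on $c_\Omega$. Lipschitz domains have this property.

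\smallskip

\textbf{Game B} (Peres and Sheffield \cite{PS}). Fix a bounded random vector $Z$ of mean zero, the noise, whose law is invariant under the orthogonal maps fixing $e_1$, and such that $1+\E[Z_1^2]=(p-1)\,\E[Z_2^2]$. Every $p\in(1,\infty)$ arises in this way. For $|z|\leq1$, let $\mu_z$ be the law of $|z|\,O(e_1+Z)$, where $O$ is orthogonal and $|z|\,Oe_1=z$. Put $\Lambda=1+\|Z\|_\infty$. If $\dist(x_n,\partial\Omega)\leq\Lambda\epsilon$, the winner instead has to move to a point of $\partial\Omega$ within distance $\Lambda\epsilon$.

\smallskip

Let $\tau_0$ be the exit time from $\Omega$. Player I chooses a stopping time $\tau\leq\tau_0$ and collects $G(x_\tau)$, where $G=\Psi$ in $\Omega$ and $G=F$ elsewhere. The payoff is $0$ if $\tau=\infty$. The lower and upper values are:
\begin{equation}\label{value}
u_I^\epsilon(x_0)=\sup_{\tau,\sigma_I}\inf_{\sigma_{II}}\E^{x_0}_{\sigma_I,\sigma_{II}}[G(x_\tau)]\ \leq\
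u_{II}^\epsilon(x_0)=\inf_{\sigma_{II}}\sup_{\tau,\sigma_I}\E^{x_0}_{\sigma_I,\sigma_{II}}[G(x_\tau)].
\end{equation}
Lewicka and Manfredi \cite{LM} showed that in Game A both values equal the unique bounded Borel function $u_\epsilon$ that agrees with $F$ outside $\Omega$ and solves:
\begin{equation}\label{dpp}
u_\epsilon(x)=\max\Big\{\Psi(x),\ \frac{\alpha}{2}\sup_{B_\epsilon(x)}u_\epsilon+\frac{\alpha}{2}\inf_{B_\epsilon(x)}u_\epsilon+\beta\fint_{B_\epsilon(x)}u_\epsilon\Big\}\qquad\mbox{for }x\in\Omega.
\end{equation}
Their main theorem states that $u_\epsilon\to u$ uniformly, provided that $\Omega$, $F$ and $\Psi$ are Lipschitz. Two obstacles are treated in \cite{CLM}, and an analytic approach to the Dirichlet problem in Lipschitz domains is given in \cite{DMP}. These proofs rely on compactness and give no rate. The rate $O(\epsilon)$ is known when there is no obstacle and $F$ is itself $p$-harmonic, with nonvanishing gradient, in a neighborhood of $\bar\Omega$; see \cite[Theorem 2.4]{PS} and \cite{L}. For $p\neq2$ finite, we know of no earlier rate without that hypothesis. For $p=\infty$, see \cite{LS}.

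\medskip

Our first result is the error estimate. We write $\omega_f(t)=\sup\{|f(x)-f(y)|;\ |x-y|\leq t\}$. The meaning of ``the solution'' and of ``$p$-regular'' in a general open set is recalled at the end of this introduction.

\begin{theorem}\label{rate}
Assume that the solution $u$ of \eqref{obstacle} is continuous on $\R^N$, as is the case whenever all points of $\partial\Omega$ are $p$-regular. Then, in both games and for every $\epsilon>0$:
$$\sup_\Omega|u^\epsilon_I-u|+\sup_\Omega|u^\epsilon_{II}-u|\leq C\big(\omega_u(\epsilon)+\omega_\Psi(\epsilon)\big).$$
The constant $C$ depends only on $N$, $p$ and, in Game B, on the noise.
\end{theorem}

Part (i) below quantifies the theorem of \cite{LM} under its own hypotheses. Part (iii) shows that Theorem \ref{rate} gives the true order of the error in every $p$-regular domain.

\begin{corollary}\label{rates}
Let $F$ and $\Psi$ be Lipschitz.
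\begin{itemize}
\item[(i)] If $\Omega$ is a Lipschitz domain, the error in Theorem \ref{rate} is $O(\epsilon^\gamma)$, where $\gamma>0$ depends only on $p$ and $\Omega$.
\item[(ii)] If $\Omega$ satisfies a uniform exterior ball condition and $F\in\mathcal{C}^{1,1}$, the error is $O(\epsilon)$.
\item[(iii)] Consider Game A with $p>2$. Let all points of $\partial\Omega$ be $p$-regular, let $F=0$, and let $\Psi$ be positive somewhere. Then there are $c,c',C>0$ such that for all small $\epsilon$:
$$c'\epsilon\leq c\,\omega_u(\epsilon)\leq\sup_\Omega|u_\epsilon-u|\leq C\,\omega_u(\epsilon).$$
\end{itemize}
\end{corollary}

Following \cite{PS}, call $y\in\partial\Omega$ \emph{game-regular} if for all $\delta,\eta>0$ there are $\delta_0,\epsilon_0>0$ with this property: for $\epsilon<\epsilon_0$ and $x_0\in\Omega\cap B_{\delta_0}(y)$, Player I can ensure that $\tau_0<\infty$ and $x_{\tau_0}\in B_\delta(y)$, with probability at least $1-\eta$. Peres and Sheffield proved game-regularity for $p>N$, under an exterior cone condition, and for simply connected planar domains. They left open whether every $p$-regular point is game-regular; see the account in \cite{H}. Later sufficient conditions are the measure density condition of Heino \cite{H} for Game A, and the corkscrew condition of Lewicka \cite{L} for a variant of Game B. We obtain the full answer.

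\begin{theorem}\label{wiener}
In both games, a point $y\in\partial\Omega$ is game-regular if and only if it is $p$-regular, that is, if and only if:
\begin{equation}\label{W}
\int_0^1\Big(\frac{\operatorname{cap}_p\big(\bar B_t(y)\setminus\Omega,\,B_{2t}(y)\big)}{t^{N-p}}\Big)^{\frac{1}{p-1}}\frac{\mathrm{d}t}{t}=\infty.
\end{equation}
\end{theorem}

Irregular domains are handled in \cite{PS} by changing the game, so that its steps shrink near the boundary. For continuous data, this turns out to be unnecessary.

\begin{theorem}\label{any}
In both games, $u_I^\epsilon$ and $u_{II}^\epsilon$ converge to $u$ as $\epsilon\to0$, locally uniformly in $\Omega$, whether or not $\partial\Omega$ has irregular points.
\end{theorem}

All of the above follows from the next statement, in which neither the obstacle nor the boundary data appear. For an open set $U$, put $U_t=\{x;\ \dist(x,\R^N\setminus U)>t\}$.

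\begin{theorem}\label{transfer}
There are $C$ and $R\geq\Lambda$, depending only on $N$, $p$ and the noise, such that the following holds. Let $v:\R^N\to\R$ be bounded, continuous, and $p$-subharmonic in a bounded open set $U$. Let $\epsilon,\omega>0$ satisfy $\omega_v(\epsilon)\leq\omega$. Then there exist a smooth function $w$ with $|w-v|\leq C\omega$ in $\R^N$, a Borel map $z_*:\R^N\to B_1(0)$, and $\varsigma>0$, such that:
$$\forall x\in U_{R\epsilon}\quad\forall |z|\leq1\qquad \frac12\int w(x+\epsilon y)\dd(\mu_{z_*(x)}+\mu_z)(y)\geq w(x)+\varsigma.$$
\end{theorem}

The construction of $w$ has two stages. In Section \ref{secreg} we maximize $v$ over balls and then mollify. Maximizing over balls is the device by which Armstrong and Smart \cite{AS} pass from the $\infty$-Laplacian to its finite difference version, and mollifying a perturbed subsolution goes back to Krylov \cite{K}. What we use is that the maximization makes $v$ a strict subsolution, by an amount quadratic in the Hessian. This gain pays for the mollification, for the opponent's deviations, and for critical points. It cannot pay for the fourth order term in Taylor's formula, which is linear. In Section \ref{seccor} we cancel that term by a nonlocal corrector which has the gradient as a parameter, in the spirit of Evans' perturbed test functions \cite{E}. Sections \ref{secrate}--\ref{secany} contain the martingale arguments. Following the gradient of a smooth function, and concatenating strategies across scales, are ideas from \cite{PS}.

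\medskip

We close the introduction with the classical facts about \eqref{obstacle} that we need. Replacing $F$ by $\max\{F,\Psi\}$ changes nothing outside $\Omega$, so we may assume $\Psi\leq F$ in $\R^N$ when convenient.

\begin{itemize}
\item[i)] \textbf{The solution.} For Lipschitz $\Psi\leq F$, the solution $u$ minimizes $\int_\Omega|\nabla f|^p$ among $f\in F+W^{1,p}_0(\Omega)$ with $f\geq\Psi$. It is continuous and $p$-superharmonic in $\Omega$, and $p$-harmonic in $\Omega\cap\{u>\Psi\}$. The map $(F,\Psi)\mapsto u$ is monotone and commutes with adding constants \cite[Chapters 3, 7]{HKM}. It therefore extends to continuous data by uniform approximation, with the same properties. For Lipschitz $\Psi$, a local H\"older norm of $u$ is bounded in terms of $\sup|u|$, $\Lip\Psi$ and the distance to $\partial\Omega$ \cite{MZ}.
\smallskip
\item[ii)] \textbf{Viscosity subsolutions.} A continuous function is $p$-subharmonic if and only if $\Delta_p\phi(x)\geq0$ whenever $\phi\in\mathcal{C}^2$ touches it from above at $x$ and $\nabla\phi(x)\neq0$ \cite{JLM}.
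\smallskip
\item[iii)] \textbf{Regular points.} If $\Psi$ is a constant below $F$, then $u$ is the Perron solution $H_\Omega F$ of the Dirichlet problem. A point $y\in\partial\Omega$ is \emph{$p$-regular} if $H_\Omega F(x)\to F(y)$ as $\Omega\ni x\to y$, for all continuous $F$. This is equivalent to \eqref{W} \cite{M,KM}. The irregular points form a set of $p$-capacity zero (the Kellogg property), which is empty if $p>N$; see \cite[Chapters 6, 9]{HKM}.
\end{itemize}
The function $|\cdot-y|$ is convex, so it lies below $H_\Omega(|\cdot-y|)$. For Lipschitz $\Psi\leq F$, monotonicity thus gives:
\begin{equation}\label{sandwich}
\forall x\in\Omega\quad\forall y\in\partial\Omega\qquad |u(x)-F(y)|\leq(\Lip F)\,H_\Omega(|\cdot-y|)(x).
\end{equation}
Hence $u$ is continuous at every $p$-regular point, also for continuous data.

\section{The setting of the games}\label{secgames}

A strategy is a sequence of Borel maps assigning an admissible move to each finite history. Two strategies and a starting point determine a probability measure on sequences $(x_n)$, as in \cite{LM,PS}. We drop the indices from $\E$ and $\mathbb{P}$. Every step has length at most $\Lambda\epsilon$, and both players have the same moves available. Unless stated otherwise, positive constants $c,C$ depend only on $N$, $p$, the noise, and the order of the derivatives being estimated.

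Put $\langle z\rangle=(1+|z|^2)^{1/2}$ and $d(x)=\dist(x,\R^N\setminus\Omega)$. Let $\hat\xi=\xi/|\xi|$ for $\xi\neq0$, and $\hat 0=e_1$. For a unit vector $e$ define:
$$a_e=I+(p-2)\,e\otimes e,\qquad L_e\phi=a_e:\nabla^2\phi .$$
The eigenvalues of $a_e$ lie between $a_-=\min\{1,p-1\}$ and $a_+=\max\{1,p-1\}$. If $\xi=\nabla\phi(x)\neq0$, then $\Delta_p\phi(x)=|\xi|^{p-2}L_{\hat\xi}\phi(x)$. We use only the following properties of the games, which are checked in the Appendix.

\begin{lemma}\label{games}
Let $\Sigma_z=\int y\otimes y\dd\mu_z(y)$ for $|z|\leq1$. In each game there are constants $\kappa\in[0,1]$, $c_\mu>0$ and $\theta,c_*\in(0,1)$ such that:
\begin{itemize}
\item[(i)] $\mu_z$ is supported in $\bar B_\Lambda(0)$ and has mean $\kappa z$. For orthogonal $O$, the measure $\mu_{Oz}$ is the image of $\mu_z$ under $O$.
\item[(ii)] $\Sigma_e=c_\mu a_e$ for $|e|=1$. Every $\Sigma_z$ is a nonnegative combination of matrices $a_e$.
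\item[(iii)] $\big|\int f\dd\mu_z-\int f\dd\mu_{z'}\big|\leq C\kappa|z-z'|\Lip f$ for Lipschitz $f:\bar B_\Lambda(0)\to\R$.
\item[(iv)] Either player has a Borel choice of move at each $x\in\Omega$, called the \emph{pull}, after which the next position $x'$ satisfies $x'\notin\Omega$ or $d(x')\leq d(x)-c_*\epsilon$ with probability at least $\theta$, whatever the opponent does.
\end{itemize}
\end{lemma}

The deviation of a vector $\eta$ from the direction $e$ is measured by the $2$-Lipschitz function:
$$\D_e(\eta)=|\eta|-e\cdot\eta=\tfrac12|\eta|\,|e-\hat\eta|^2.$$
For $\xi\neq0$ we have:
\begin{equation}\label{De}
\D_e(\eta)\leq C\big(\D_e(\xi)+\Phi_\xi(\eta)\big),\qquad\mbox{where }\ \Phi_\xi(\eta)=\frac{|\eta-\xi|^2}{|\eta-\xi|+|\xi|}.
\end{equation}
Indeed, if $|\eta-\xi|<|\xi|$, use $|\eta|\leq2|\xi|$ and $|\hat\eta-\hat\xi|\leq2|\eta-\xi|/|\xi|$. Otherwise $\D_e(\eta)\leq 2|\eta|\leq4|\eta-\xi|\leq8\Phi_\xi(\eta)$.

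\section{Smooth strict subsolutions}\label{secreg}

We work at unit scale. In the next lemma a single function $\lambda$ measures how strict the subsolution is, and also bounds its higher derivatives. Only the last assertion is restricted to the set where $v$ is subharmonic.

\begin{lemma}\label{reg}
Let $v:\R^N\to\R$ be bounded, continuous, and $p$-subharmonic in a bounded open set $U$, with $\omega_v(1)\leq1$. There are smooth functions $V,\lambda:\R^N\to\R$ such that for every unit vector $e$:
\begin{align}
&|V-v|+|\nabla V|\leq C,\quad 0<\lambda\leq C,\quad|\nabla^j\lambda|\leq C\lambda &&\mbox{in }\R^N,\ j\geq1,\label{r1}\\
&|\nabla^jV|\leq C\sqrt{\lambda(\lambda+|\nabla V|)}&&\mbox{in }\R^N,\ j\geq2,\label{r2}\\
&|\nabla^jL_eV|\leq C\big(\lambda+\D_e(\nabla V)\big)&&\mbox{in }\R^N,\ j\geq0,\label{r3}\\
&L_eV\geq c_1\lambda-\D_e(\nabla V)&&\mbox{in }U_{R_1}.\label{r4}
\end{align}
The constants $c_1,R_1>0$ depend only on $N$ and $p$.
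\end{lemma}

\begin{proof}
{\bf 1.} Let $r\geq1$ be a large radius, to be fixed at the very end. Until then, no constant depends on $r$. Define:
$$v_1(x)=\max_{y}\big\{v(y)-|x-y|^2\big\},\qquad W(x)=\max_{\bar B_r(x)}v_1.$$
Since $|v(x)-v(y)|\leq|x-y|+1$, every maximizer in the first formula satisfies $|x-y|\leq2$. So $v_1$ is $4$-Lipschitz and $p$-subharmonic in $U_2$, and $v_1+|x|^2$ is convex. It follows that $W$ is $4$-Lipschitz, that $W+|x|^2$ is convex, and that $|W-v|\leq4r+3$.

Consequently $\nabla^2W=Y\dd x+S$ is a measure, whose total variation on every unit ball is at most $C$ and whose singular part $S$ is nonnegative definite. At almost every $x$, the function $W$ has a second order Taylor expansion with Hessian $Y(x)$. Also, $Y=0$ almost everywhere on $\{\nabla W=0\}$; see \cite[Chapter 6]{EG} and \cite[Chapter 3]{AFP}. We write $\nabla W=gn$, with $g=|\nabla W|$ and $n=\widehat{\nabla W}$.

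\smallskip

{\bf 2.} We claim that almost everywhere in $U_{r+2}$:
\begin{equation}\label{key}
b:Y\geq-\frac{C}{r}\,g\,|b-a_n|^2\qquad\mbox{for all symmetric }b\mbox{ with }\tfrac12a_-I\leq b\leq2a_+I.
\end{equation}
It is enough to consider a point $x_0$ where the Taylor expansion holds and $g>0$. Let $\phi$ be the Taylor polynomial at $x_0$ plus $\eta|x-x_0|^2$, $\eta>0$. Choose $y_0\in\bar B_r(x_0)$ with $v_1(y_0)=W(x_0)$. Then $v_1(y)\leq\phi(x)$ whenever $|x-y|\leq r$ and $x$ is near $x_0$, with equality at $(x_0,y_0)$. In particular $x_0$ is a local minimum of $\phi$ on $\bar B_r(y_0)$, which forces $y_0=x_0+rn$.

Let $B$ be any matrix with range in $n^\perp$, and put $J=I-B$. The point:
$$x(h)=y_0+h-r\,\frac{rn+Bh}{|rn+Bh|}=x_0+Jh+\frac{|Bh|^2}{2r}\,n+O(|h|^3)$$
is at distance $r$ from $y_0+h$. Hence $h\mapsto\phi(x(h))$ touches $v_1(y_0+h)$ from above at $h=0$. Its gradient there is $gn$, and its Hessian is $J^T(Y+2\eta I)J+\frac gr B^TB$. Since $v_1$ is a viscosity subsolution, letting $\eta\to0$ gives:
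\begin{equation}\label{J}
(Ja_nJ^T):Y\geq-\frac{a_+}{r}\,g\,|J-I|^2\qquad\mbox{whenever }J^Tn=n.
\end{equation}
Choose coordinates in which $n=e_1$, so that $a_n$ is diagonal. Write $b=\Gamma\Gamma^T$ with $\Gamma$ lower triangular and with positive diagonal, and put $J=\sqrt{(p-1)/b_{11}}\;\Gamma a_n^{-1/2}$. The first row of $J$ is $(1,0,\ldots,0)$, and $Ja_nJ^T=\frac{p-1}{b_{11}}\,b$. The matrix $J$ depends smoothly on $b$ and equals $I$ at $b=a_n$, so $|J-I|\leq C|b-a_n|$. Thus \eqref{J} implies \eqref{key}.

\smallskip

{\bf 3.} With the convention $0/0=0$, define the nonzero measure:
$$m=\Big(|a_n:Y|+\frac{|Y|^2}{|Y|+g}+\chi_{\R^N\setminus U}\Big)\dd x+|S|.$$
It gives mass at most $C$ to each unit ball. Taking $b=a_n$ in \eqref{key} shows that $a_n:Y\geq0$ in $U_{r+2}$. Next, let $c_0=a_-/(4a_+)$ and take:
$$b=\frac{1}{1-c_0}\Big(a_e-c_0a_n-c_0\frac{Y}{|Y|+g}\Big).$$
This matrix is admissible in \eqref{key}, and $g|b-a_n|^2\leq C\big(\D_e(\nabla W)+\frac{|Y|^2}{|Y|+g}\big)$. Moreover $a_e:S\geq a_-|S|$. For all sufficiently large $r$ we obtain, in the sense of measures:
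\begin{equation}\label{low}
L_eW\geq\frac{c_0}{2}\,m-\frac Cr\,\D_e(\nabla W)\dd x\qquad\mbox{in }U_{r+2}.
\end{equation}
Treating separately the cases $|Y|\geq g$ and $|Y|<g$, one checks that:
\begin{equation}\label{young}
\forall t\in[0,1]\quad\forall\eta\in(0,1]\qquad t|Y|\leq\frac2\eta\,\frac{|Y|^2}{|Y|+g}+\eta\,t^2g.
\end{equation}
Since $|a_e:Y|\leq|a_n:Y|+C|e-n||Y|$, the choice $t=|e-n|/2$ yields:
\begin{equation}\label{up}
|L_eW|\leq Cm+C\,\D_e(\nabla W)\dd x\qquad\mbox{in }\R^N.
\end{equation}

\smallskip

{\bf 4.} Fix a radial probability density $\rho\in\mathcal{C}_0^\infty(B_1(0))$ that is positive on $\bar B_{1/2}(0)$, and put $V_0=\rho*W$. Given $x\in\R^N$, write $B=B_1(x)$, $\xi=\nabla V_0(x)$, $\gamma=m(B)$ and $M=|\nabla^2W|(B)$. We show that:
\begin{equation}\label{two}
M\leq C\sqrt{\gamma(\gamma+|\xi|)},\qquad\int_B\D_e(\nabla W)\leq C\big(\gamma+\D_e(\xi)\big).
\end{equation}
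By the Poincar\'e inequality in $BV$, we have $\int_B|\nabla W-\xi|\leq CM$. By the Cauchy--Schwarz inequality:
$$M\leq\gamma+\gamma^{1/2}\Big(\int_B(|Y|+g)\Big)^{1/2}\leq\gamma+C\gamma^{1/2}(M+|\xi|)^{1/2}.$$
This proves the first bound in \eqref{two}, and also the second one when $\xi=0$.

Let $\xi\neq0$. By \eqref{De} it suffices to prove $\int_Bf\leq C\gamma$ for $f=\Phi_\xi(\nabla W)$. On at least half of $B$ we have $|\nabla W-\xi|\leq CM$, and there $f\leq C\min\{M,M^2/|\xi|\}\leq C\gamma$. The Poincar\'e inequality therefore gives:
$$\int_Bf\leq C\gamma+C|\nabla f|(B).$$
The function $\Phi_\xi$ is $\mathcal{C}^1$ and $2$-Lipschitz. With $t=\frac{|\nabla W-\xi|}{|\nabla W-\xi|+|\xi|}$ we have $|\nabla\Phi_\xi(\nabla W)|\leq2t$ and $t^2g\leq f$. By the chain rule in $BV$ \cite[Theorem 3.96]{AFP} and by \eqref{young}:
$$|\nabla f|(B)\leq2\int_Bt|Y|+2|S|(B)\leq\frac C\eta\,\gamma+2\eta\int_Bf.$$
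Taking $\eta$ small completes the proof of \eqref{two}.

\smallskip

{\bf 5.} Let $k(z)=\exp(-A\langle z\rangle)$. For $A$ large, depending only on $N$ and $p$, we have $L_ek\geq k$ on $\{|z|\geq\frac12\}$ for all $e$. Hence $L_ek\geq k-C\rho$ in $\R^N$. Also $|\nabla^jk|\leq Ck$. Put:
$$\lambda=k*m,\qquad V=V_0+\delta\lambda,$$
where $\delta=\delta(N,p)\in(0,1)$ is so small that $\delta L_ek\geq\delta k-\frac{c_0}{2}\rho$. Then $\lambda$ satisfies \eqref{r1}, and $m(B_1(x))\leq C\lambda(x)$, and $|\nabla V-\nabla V_0|\leq C\lambda$. Placing the extra derivatives on $\rho$, we obtain \eqref{r2} from \eqref{two}, and \eqref{r3} from \eqref{up} and \eqref{two}. Finally, convolving \eqref{low} with $\rho$ and using \eqref{two}:
$$L_eV\geq\delta\lambda-\frac Cr\big(\lambda+\D_e(\nabla V)\big)\qquad\mbox{in }U_{r+3}.$$
We now fix $r$ so large that $C/r\leq\delta/2$. This gives \eqref{r4} with $c_1=\delta/2$ and $R_1=r+3$, as well as the rest of \eqref{r1}.
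\end{proof}

\section{The corrector: a proof of Theorem \ref{transfer}}\label{seccor}

Let $V,\lambda$ be as in Lemma \ref{reg}. For a step size $0<s<1/\Lambda$, write $\A_z\phi(x)=\int\phi(x+sy)\dd\mu_z(y)$. We will find a constant $s$ and a smooth $w$ with $|w-V|\leq C$, such that:
\begin{equation}\label{goal}
\forall x\in U_{R_1}\quad\forall|z|\leq1\qquad\tfrac12(\A_e+\A_z)w(x)-w(x)\geq cs^2\lambda(x),\qquad e=\widehat{\nabla V(x)}.
\end{equation}
In Steps 1--5 the constants do not depend on $s$. By Lemma \ref{games} (i), (ii), the measure $\mu_e+\mu_{-e}$ is even, and Taylor's formula reads:
\begin{equation}\label{taylor}
\tfrac12(\A_e+\A_{-e})\phi(x)-\phi(x)=\frac{c_\mu s^2}{2}\big(L_e\phi+s^2P_e\phi\big)(x)+O\big(s^5\sup_{B_1(x)}|\nabla^5\phi|\big).
\end{equation}
Here $P_e\phi=\sum_jP_{e,j}(\partial)\partial_j\phi$, where the homogeneous cubics $P_{e,j}(\zeta)=\frac{1}{12c_\mu}\int y_j(y\cdot\zeta)^3\dd\mu_e(y)$ depend smoothly on $e$. The term that has to be cancelled is $P_eV$.

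\medskip

{\bf 1.} By \eqref{r1} and \eqref{r2}, the logarithms of $\lambda$ and of $\lambda+|\nabla V|$ are $C$-Lipschitz. Let $R_0=2+\sqrt{Na_+}$, and for $\xi\neq0$ put:
$$\vartheta(y,\xi)=\frac{|\nabla V(y)-\xi|^2}{|\xi|^2}+\frac{\lambda(y)}{|\xi|}.$$
From \eqref{r3} and \eqref{De} we get:
\begin{equation}\label{Ltheta}
|\nabla^jL_{\hat\xi}V(y)|\leq C|\xi|\,\vartheta(y,\xi)\qquad(j\geq0).
\end{equation}
Suppose that $\xi=\nabla V(x)$ and $\lambda(x)\leq|\xi|$. Then, in $B_{R_0}(x)$ and for $j\geq0$:
\begin{equation}\label{local}
|\nabla V-\xi|+|\nabla^{j+2}V|\leq C\sqrt{\lambda(x)|\xi|},\qquad|\xi|\,\vartheta(\cdot,\xi)+|\nabla^jL_{\hat\xi}V|\leq C\lambda(x).
\end{equation}
Call $x$ \emph{flat} if $\lambda(x)<\eta_0|\nabla V(x)|$. By \eqref{local} we can fix $\eta_0\in(0,1)$ so that $\vartheta(\cdot,\nabla V(x))<\frac18$ in $B_{R_0}(x)$ for every flat $x$.

\smallskip

{\bf 2.} Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $(-\infty,\frac18]$ and $0$ on $[\frac14,\infty)$. Define:
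$$T(y,\xi)=\chi(\vartheta)\,(\nabla V(y)-\xi),\qquad q(y,\xi)=\frac{|\xi|\,\vartheta}{1+\vartheta},\qquad Q(x,\xi)=\int\frac{q(y,\xi)}{\langle x-y\rangle^{N+3}}\dd y.$$
Clearly $Q\leq C|\xi|$. If $x$ is flat, then $q(y,\nabla V(x))\geq\frac89\lambda(y)$ for $y\in B_1(x)$, and so:
\begin{equation}\label{lQ}
\lambda(x)\leq CQ(x,\nabla V(x)).
\end{equation}
Direct differentiation gives $|\nabla_\xi^l\vartheta|\leq C|\xi|^{-l}(1+\vartheta)$ and $|\nabla_\xi\vartheta|\leq C|\xi|^{-1}(\vartheta+\sqrt\vartheta)$. Observe also that $T=\nabla V-\xi$ where $\vartheta<\frac18$, while $q\geq|\xi|/9$ elsewhere. It follows that, for $l\geq0$:
\begin{equation}\label{qT}
\begin{gathered}
|\nabla_\xi^lq|+|\nabla_\xi^lT|\leq C|\xi|^{1-l},\\
q+|T|+|\xi|\big(|\nabla_\xi q|+|\nabla_\xi T+I|\big)\leq C\sqrt{|\xi|\,q}.
\end{gathered}
\end{equation}

Now fix $\xi$, let $e=\hat\xi$, and regard $T$ as a vector field in $y$. On its support $\lambda+|\nabla V|\leq2|\xi|$, so $|\nabla_y^jT|\leq C|\xi|$ everywhere. Where $\vartheta<\frac18$, the field $T$ is a gradient and $\operatorname{div}(a_eT)=L_eV$. Together with \eqref{Ltheta}, this shows that in all of $\R^N$:
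$$|\partial_kT_j-\partial_jT_k|+|\operatorname{div}(a_eT)|\leq Cq.$$
Since $L_eT_j=\sum_{i,k}(a_e)_{ik}\,\partial_i(\partial_kT_j-\partial_jT_k)+\partial_j\operatorname{div}(a_eT)$, we conclude that:
\begin{equation}\label{divcurl}
L_eT_j=\operatorname{div}E_j,\qquad\mbox{with }\ |E_j|\leq Cq.
\end{equation}

\smallskip

{\bf 3.} Let $\rho_e$ be the probability density proportional to $\rho(\sqrt{a_+}\,a_e^{-1/2}z)$. It is supported in $B_1(0)$, and it is radial in the coordinates in which $L_e$ is the Laplacian. Hence:
\begin{equation}\label{mv}
|\rho_e*\phi(x)-\phi(x)|\leq C\sup_{B_1(x)}|L_e\phi|.
\end{equation}
Let $\pi(\zeta)$ be smooth away from $0$ and positively homogeneous of degree $k\geq1$. Denote by $\pi(D)\rho_e$ the result of applying the Fourier multiplier $\pi$ to $\rho_e$. The part of this function with frequencies $|\zeta|\sim2^i$ is bounded by $C_M2^{i(N+k)}(1+2^i)^{-M}(1+2^i|z|)^{-M}$, for every $M$. Summing over $i\in\mathbb{Z}$ gives the standard bound:
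\begin{equation}\label{mult}
|\pi(D)\rho_e(z)|\leq C_\pi\langle z\rangle^{-N-k}.
\end{equation}
If $k\geq4$, write $\pi(D)\rho_e=L_e\,\pi_1(D)\rho_e$, where $\pi_1=-\pi/(a_e\zeta\cdot\zeta)$. By \eqref{mult}, the gradient of $\pi_1(D)\rho_e$ is $O(\langle z\rangle^{-N-3})$. We integrate by parts, which is legitimate since $T$ has bounded derivatives, and use \eqref{divcurl}:
\begin{equation}\label{high}
\big|\big(\pi(D)\rho_e\big)*T(\cdot,\xi)\big|(x)\leq C_\pi Q(x,\xi)\qquad(k\geq4).
\end{equation}
If $x$ is flat and $\xi=\nabla V(x)$, then $\rho_e*\nabla^5V(x)=(\nabla^4\rho_e)*T(\cdot,\xi)(x)$. By \eqref{high}, \eqref{mv}, \eqref{local} and \eqref{lQ}:
\begin{equation}\label{five}
|\nabla^5V(x)|\leq CQ(x,\nabla V(x))\qquad\mbox{for flat }x.
\end{equation}

\smallskip

{\bf 4.} Introduce the real kernels:
$$k_e(z)=\big\langle a_e^{-1/2}z\big\rangle^{-N-1},\qquad K_{e,j}=\pi_{e,j}(D)\rho_e,\quad\mbox{where }\ \pi_{e,j}(\zeta)=\frac{P_{e,j}(\mathrm{i}\zeta)}{a_e\zeta\cdot\zeta}.$$
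We have $L_eK_{e,j}=-P_{e,j}(\partial)\rho_e$. With $y=a_e^{-1/2}z$, we also have:
$$L_ek_e(z)=(N+1)(3|y|^2-N)\langle y\rangle^{-N-5}\geq c\langle z\rangle^{-N-3}-C\chi_{B_{R_0}(0)}(z).$$
Both kernels, and all their derivatives in $e$, have $z$-derivatives of order $i$ bounded by $C\langle z\rangle^{-N-1-i}$. For $K_{e,j}$ this follows as in \eqref{mult}. The corrector is:
$$\Theta(x,\xi)=\int\Big(k_{\hat\xi}(x-y)\,q(y,\xi)+\sum_jK_{\hat\xi,j}(x-y)\,T_j(y,\xi)\Big)\dd y.$$
The second term is designed to cancel $P_eV$. The first one produces a gain of size $Q$, which will absorb the nonlocal errors. The function $\Theta$ is smooth for $\xi\neq0$, and it satisfies:
\begin{align}
|\nabla_x^i\nabla_\xi^l\Theta|&\leq C|\xi|^{1-l}&&(i,l\geq0),\label{T1}\\
|\nabla_x^i\Theta|+|\xi|\,|\nabla^i_x\nabla_\xi\Theta|&\leq C\sqrt{|\xi|\,Q}&&(i\geq1),\label{T2}\\
|\nabla_x^4\Theta|&\leq CQ.\label{T3}
\end{align}
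Indeed, \eqref{T1} follows from the first line of \eqref{qT}. In \eqref{T2} we may replace $\nabla_\xi T$ by $\nabla_\xi T+I$, because $\nabla_z^iK_{e,j}$ has integral zero. The second line of \eqref{qT} then bounds the left hand side by $C\int\langle x-y\rangle^{-N-2}\sqrt{|\xi|q}\dd y$, and we apply the Cauchy--Schwarz inequality. In \eqref{T3}, the first term of $\Theta$ is estimated directly and the second by \eqref{high}.

Let now $x$ be flat, and write $\xi=\nabla V(x)$, $e=\hat\xi$, $\lambda=\lambda(x)$, $Q=Q(x,\xi)$. The formulas for $L_ek_e$ and $L_eK_{e,j}$, followed by \eqref{local} and \eqref{mv}, give:
\begin{equation}\label{T4}
L_e\Theta(\cdot,\xi)(x)\geq cQ-C\int_{B_{R_0}(x)}q(y,\xi)\dd y-\rho_e*P_eV(x)\geq cQ-C\lambda-P_eV(x).
\end{equation}
On the open set of flat points define $h(x)=\Theta(x,\nabla V(x))$. By the chain rule, a derivative of $h$ is a sum of terms $\nabla_x^i\nabla_\xi^l\Theta$, each multiplied by $l$ derivatives of $V$ of order at least two. Each such factor is $O(\sqrt{\lambda|\xi|})$. The terms with $l\geq2$ are $O(\lambda)$ by \eqref{T1}, and those with $l=1$, $i\geq1$ are $O(\sqrt{\lambda Q})$ by \eqref{T2}. In view of \eqref{lQ}, for every multi-index $\nu\neq0$:
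$$\partial^\nu h(x)=\partial_x^\nu\Theta(x,\xi)+\nabla_\xi\Theta(x,\xi)\cdot\partial^\nu\nabla V(x)+O(\sqrt{\lambda Q}).$$
We combine this with \eqref{five}--\eqref{T4}, with the bound $|\nabla L_eV(x)|\leq C\lambda$, and with Young's inequality. The result is that at each flat point:
\begin{equation}\label{h}
|h|\leq C|\xi|,\quad|\nabla h|\leq C\sqrt{|\xi|Q},\quad|\nabla^4h|\leq CQ,\quad L_eh+P_eV\geq cQ-C\lambda.
\end{equation}

\smallskip

{\bf 5.} Let $\varphi=\chi\big(\lambda/(\eta_0|\nabla V|)\big)$, with $\varphi=0$ where $\nabla V=0$. This function is smooth, it is supported in the set of flat points, and $|\nabla\varphi|\leq C$. Define:
$$w=V+s^2\varphi h.$$
Then $w$ is smooth and $|w-V|\leq C$. To prove \eqref{goal}, fix $x\in U_{R_1}$ and $|z|\leq1$. Write $\xi=\nabla V(x)$, $e=\hat\xi$, $\lambda=\lambda(x)$ and $t=|z+e|$. Note that:
\begin{equation}\label{first}
\xi\cdot(z+e)\geq\tfrac12|\xi|t^2,\qquad L_eV(x)\geq c_1\lambda.
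\end{equation}

\smallskip

\noindent\underline{\emph{Case 1:} $\varphi=1$ in $B_1(x)$.} All points of $B_1(x)$ are flat. Put $Q=Q(x,\xi)$. For $x'\in B_1(x)$ and $\xi'=\nabla V(x')$, the lengths $|\xi'|$ and $|\xi|$ are comparable, and \eqref{local} gives $\vartheta(y,\xi')\leq C\vartheta(y,\xi)+C\lambda/|\xi|$. Hence $q(y,\xi')\leq Cq(y,\xi)+C\lambda$, and $Q(x',\xi')\leq CQ$ by \eqref{lQ}. So \eqref{five} and the upper bounds in \eqref{h} hold throughout $B_1(x)$, with $\xi$ and $Q$ evaluated at $x$.

We apply \eqref{taylor} to $V$, and Taylor's formula with a fourth order remainder to $h$:
\begin{equation}\label{sym}
\begin{split}
\tfrac12(\A_e+\A_{-e})w(x)-w(x)&\geq\frac{c_\mu s^2}{2}\Big(L_eV+s^2\big(P_eV+L_eh\big)\Big)(x)-Cs^5Q\\
&\geq s^2(c-Cs)(\lambda+s^2Q).
\end{split}
\end{equation}
It remains to compare the opponent's move $z$ with $-e$. In $\bar B_{\Lambda s}(x)$ we have $|\nabla w-\xi|\leq Cs\sqrt{|\xi|(\lambda+s^2Q)}$, by \eqref{local} and \eqref{h}. Apply Lemma \ref{games} (iii) to the function $y\mapsto w(x+sy)-s\,\xi\cdot y$, and use \eqref{first}:
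$$\A_zw(x)-\A_{-e}w(x)\geq\kappa s\Big(\tfrac12|\xi|t^2-Cst\sqrt{|\xi|(\lambda+s^2Q)}\Big)\geq-Cs^3(\lambda+s^2Q).$$
Together with \eqref{sym}, this proves \eqref{goal} for small $s$.

\smallskip

\noindent\underline{\emph{Case 2:} $\varphi<1$ somewhere in $B_1(x)$.} Then $|\nabla V|\leq C\lambda$ at one point of $B_1(x)$, and by Step 1 in the whole ball. Consequently $|\nabla^2V|+|\nabla^3V|+|\nabla(\varphi h)|\leq C\lambda$ in $B_1(x)$, and Taylor's formula gives:
$$\tfrac12(\A_e+\A_z)w(x)-w(x)\geq\frac{c_\mu c_1}{4}s^2\lambda-Cs^3\lambda+\Big[\frac{\kappa s}{4}|\xi|t^2+\frac{s^2}{4}\,\Sigma_z:\nabla^2V(x)\Big].$$
If $|\xi|\leq c_1\lambda/2$, then $L_{e'}V(x)\geq0$ for every unit $e'$ by \eqref{r4}. The bracket is then nonnegative, by Lemma \ref{games} (ii). If $|\xi|>c_1\lambda/2$, we use $|\Sigma_z-\Sigma_{-e}|\leq C\kappa t$ and $\Sigma_{-e}:\nabla^2V(x)\geq0$. The bracket is at least $\kappa s\lambda(ct^2-Cst)\geq-Cs^3\lambda$. Either way, \eqref{goal} holds for small $s$.

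\smallskip

{\bf 6.} Fix such an $s$. Given $v,U,\epsilon,\omega$ as in Theorem \ref{transfer}, put $\ell=\epsilon/s$ and $\bar\omega=(1+1/s)\,\omega$. The function $v(\ell x)/\bar\omega$ satisfies the hypotheses of Lemma \ref{reg} in $U/\ell$. Let $V,\lambda,w$ be the corresponding functions. Since $U$ is bounded, the right hand side of \eqref{goal} has a positive lower bound. By Lemma \ref{games} (iii), a positive lower bound persists if $\A_e$ is replaced by $\A_{t_0e}$, with $t_0<1$ close enough to $1$. The theorem now holds for the function $\bar\omega\,w(x/\ell)$, with $z_*(x)=t_0\widehat{\nabla V(x/\ell)}$ and $R=\max\{R_1/s,\Lambda\}$. \qed

\section{The error estimate: proofs of Theorem \ref{rate} and Corollary \ref{rates}}\label{secrate}

We first turn Theorem \ref{transfer} into a strategy that also works next to $\partial\Omega$. For an open set $U\subset\Omega$, define the stopping time:
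$$\tau_U=\min\big\{n\geq0;\ x_n\notin\Omega\ \mbox{ or }\ \dist(x_n,\Omega\setminus U)\leq R\epsilon\big\}.$$
In particular, $\tau_\Omega=\tau_0$.

\begin{lemma}\label{strategy}
Let $v:\R^N\to\R$ be bounded, continuous, and $p$-subharmonic in an open set $U\subset\Omega$. Either player has a strategy, depending only on the current position, such that for every $x_0\in\Omega$ and every strategy of the opponent, $\tau_U<\infty$ almost surely and:
$$\E[v(x_\tau)]\geq v(x_0)-C\omega_v(\epsilon)\qquad\mbox{for all stopping times }\tau\leq\tau_U.$$
\end{lemma}

\begin{proof}
Apply Theorem \ref{transfer} with $\omega=\omega_v(\epsilon)$. If $v$ is constant, only the finiteness of $\tau_U$ needs proof, and we take $\omega=1$. Choose $A>1$ with $\theta A^{c_*}\geq2$, and define the bounded function:
$$\psi(x)=\big(A^{R-d(x)/\epsilon}-1\big)^+\quad\mbox{for }x\in\Omega,\qquad\psi(x)=A^{R+c_*}-1\quad\mbox{for }x\notin\Omega.$$
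One step of the game changes $w$ by at most $C_1\omega$, for some constant $C_1$. Put $\bar w=w+(C_1+1)\,\omega\,\psi$, so that $|\bar w-v|\leq C\omega$. At a position $x$, the player uses $z_*(x)$ if $d(x)>R\epsilon$, and pulls otherwise.

Let $n<\tau_U$ and $x=x_n$. If $d(x)>R\epsilon$, then $x\in U_{R\epsilon}$ and $\psi(x)=0$. Since $\psi\geq0$, the conditional expectation of $\bar w(x_{n+1})$ is at least $\bar w(x)+\varsigma$. If $d(x)\leq R\epsilon$, Lemma \ref{games} (iv) shows that the conditional expectation of $\psi(x_{n+1})$ is at least:
$$\theta\big(A^{c_*}(\psi(x)+1)-1\big)\geq\psi(x)+1,$$
so that of $\bar w(x_{n+1})$ is at least $\bar w(x)+\omega$. Thus $\bar w(x_n)-n\min\{\varsigma,\omega\}$, stopped at $\tau_U$, is a submartingale. As $\bar w$ is bounded, $\E[\tau_U]<\infty$. Doob's theorem gives $\E[\bar w(x_\tau)]\geq\bar w(x_0)$, and the lemma follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{rate}.} Player II applies Lemma \ref{strategy} with $v=-u$ and $U=\Omega$. Since $G\leq u$, this gives $u^\epsilon_{II}\leq u+C\omega_u(\epsilon)$.

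Player I applies the lemma with $v=u$ and $U=\Omega\cap\{u>\Psi\}$, and stops at $\tau_U$. The final position $x$ either lies outside $\Omega$, where $G=u$, or lies within distance $2R\epsilon$ of a point where $u=\Psi$. In both cases $G(x)\geq u(x)-C(\omega_u(\epsilon)+\omega_\Psi(\epsilon))$. Hence $u^\epsilon_I\geq u-C(\omega_u(\epsilon)+\omega_\Psi(\epsilon))$, and we conclude by \eqref{value}. \qed

\medskip

The modulus of continuity of $u$ is controlled at the boundary, by the usual translation argument.

\begin{lemma}\label{transl}
If the solution $u$ of \eqref{obstacle} is continuous on $\R^N$, then:
$$\omega_u(\epsilon)\leq\max\Big\{\omega_\Psi(\epsilon),\ \sup\big\{|u(x)-u(y)|;\ y\notin\Omega,\ |x-y|\leq\epsilon\big\}\Big\}.$$
\end{lemma}

\begin{proof}
Call the right hand side $M$ and let $|h|\leq\epsilon$. The inequality $u\leq u(\cdot+h)+M$ is clear outside the open set $\Omega\cap(\Omega-h)\cap\{u>\Psi\}$. In that set, its left side is $p$-harmonic and its right side is $p$-superharmonic, so the comparison principle applies.
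\end{proof}

\noindent{\bf Proof of Corollary \ref{rates}.}

{\bf 1.} In a Lipschitz domain, Maz'ya's boundary estimate gives $H_\Omega(|\cdot-y|)(x)\leq C|x-y|^\gamma$ for all $y\in\partial\Omega$; see \cite{M} or \cite[Chapter 6]{HKM}. Here and in the rest of this proof, constants may depend on $\Omega$ and on the data. By \eqref{sandwich} and Lemma \ref{transl}, $\omega_u(\epsilon)=O(\epsilon^\gamma)$. This proves (i).

\smallskip

{\bf 2.} For (ii), let $B_{2\varrho}(z')$ be an exterior ball touching $\partial\Omega$ at $y$, and put $z=(y+z')/2$. For $x\in\bar\Omega$ we have $|x-z|^2-\varrho^2\geq\frac12|x-y|^2$ and $|x-z|-\varrho\geq d(x)$. Let $b(x)=\varrho^{-k}-|x-z|^{-k}$, with $k$ so large that $L_eb\leq0$ for all $e$. Then $b\geq c(|x-y|^2+d(x))$ in $\bar\Omega$.

Let $\ell$ be the affine function tangent to $F$ at $y$. Since $\Psi\leq F+Cd$, we get $\ell-Cb\leq F\leq\max\{F,\Psi\}\leq\ell+Cb$ in $\bar\Omega$. The function $\ell+Cb$ is $p$-superharmonic and $\ell-Cb$ is $p$-subharmonic, so $|u-\ell|\leq Cb$ by comparison. Hence $|u(x)-F(y)|\leq C|x-y|$, and $u$ is Lipschitz by Lemma \ref{transl}.

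\smallskip

{\bf 3.} In (iii) both $u$ and $u_\epsilon$ are nonnegative. Put $\mathcal{E}=\sup_\Omega|u_\epsilon-u|$ and $M=\sup\{u(x);\ d(x)<\epsilon\}$. Let $x'\in\Omega$ satisfy $d(x')<\epsilon$, and let $x$ lie on the open segment from $x'$ to a nearest boundary point $y$. By \eqref{dpp}:
$$u(x)+\mathcal{E}\geq u_\epsilon(x)\geq\frac\alpha2\,u_\epsilon(x')\geq\frac\alpha2\big(u(x')-\mathcal{E}\big).$$
Letting $x\to y$ and taking the supremum over $x'$, we find $\mathcal{E}\geq\alpha M/3$.

Next, pick $x_*\in\Omega$ with $u(x_*)>0$. Comparing $u$ from below with a radial $p$-harmonic function in an annulus centered at $x_*$, of outer radius $d(x_*)$, we get $M\geq c\epsilon$ for small $\epsilon$. Thus $\omega_\Psi(\epsilon)\leq CM$, and Lemma \ref{transl} gives $M\leq\omega_u(\epsilon)\leq CM$. Together with Theorem \ref{rate}, this proves (iii). \qed

\section{Regular points are game-regular: sufficiency in Theorem \ref{wiener}}\label{secwiener}

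We fatten the complement of $\Omega$ by a large multiple of $\epsilon$. Solutions in the resulting domain have small oscillation at scale $\epsilon$, and Lemma \ref{strategy} applies to them with a constant that does not depend on the domain.

\begin{lemma}\label{round}
There is $\theta_0>0$ with the following property. For every $p$-regular $y_0\in\partial\Omega$ and every $\varrho>0$, there are $\varrho'\in(0,\varrho)$ and $\epsilon_0>0$ such that for $\epsilon<\epsilon_0$ either player has a strategy and a stopping time $\tau'\leq\tau_0$ satisfying, for all $x_0\in\Omega\cap B_{\varrho'}(y_0)$ and against any opponent:
$$\tau'<\infty\ \mbox{ and }\ x_0,\ldots,x_{\tau'}\in B_{3\varrho}(y_0)\ \mbox{ almost surely},\qquad\mathbb{P}(\tau'=\tau_0)\geq\theta_0.$$
\end{lemma}

\begin{proof}
{\bf 1.} Let $D=\Omega\cap B_{2\varrho}(y_0)$ and $f(x)=\max\{1-|x-y_0|^2/\varrho^2,\,-3\}$. The function $f$ is $(4/\varrho)$-Lipschitz, and it is concave in $\bar B_{2\varrho}(y_0)$. Hence $H_Df\leq f$ in $D$. By \eqref{W}, the point $y_0$ is $p$-regular for $D$. So there is $\varrho'\in(0,\varrho)$ with $H_Df\geq\frac34$ in $\Omega\cap B_{\varrho'}(y_0)$.

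Let $t=A\epsilon$, where $A\geq2$ will be fixed shortly. Each $y\in\partial D_t$ is at distance $t$ from a point $y'\notin D$, and the ball $B_t(y')$ does not meet $D_t$. Therefore the function $v$ that equals $H_{D_t}f$ in $D_t$, and $f$ elsewhere, is continuous. By comparison, $v\geq H_Df$ in $D$. In particular $v(x_0)\geq\frac34$.

Let $b$ be the radial $p$-harmonic function in $\{t<|x-y'|<2t\}$ that equals $0$ on the inner sphere and $4$ on the outer one. Comparison gives $|v-f(y)|\leq12t/\varrho+b$ in $D_t\cap B_{2t}(y')$. Moreover, $b\leq C\epsilon/t$ within distance $\epsilon$ of $y$. Applying Lemma \ref{transl} in $D_t$, with a constant obstacle, we obtain:
$$\omega_v(\epsilon)+\omega_f(\epsilon)\leq\frac CA\qquad\mbox{for }\epsilon\leq\frac{\varrho}{A^2}.$$

\smallskip

{\bf 2.} The player uses Lemma \ref{strategy} with this $v$ and $U=D_t$. At time $\tau_U$ the token is within distance $R\epsilon$ of $\R^N\setminus D_t$, where $v=f$. Hence:
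$$\E[f(x_{\tau_U})]\geq v(x_0)-\frac CA\geq\frac12,$$
once we fix $A=\max\{4C,2\}$. This choice does not depend on $y_0$ or $\varrho$. Since $f\leq1$, we have $f(x_{\tau_U})>0$ with probability at least $\frac12$. On this event $x_{\tau_U}\in B_\varrho(y_0)$. As this point is within distance $(R+A)\epsilon$ of $\R^N\setminus D$, for small $\epsilon$ it satisfies $d(x_{\tau_U})\leq(R+A)\epsilon$.

After time $\tau_U$ the player pulls $n_0=\lceil(R+A)/c_*\rceil$ times. Put $\tau'=\min\{\tau_U+n_0,\tau_0\}$. By Lemma \ref{games} (iv), $\mathbb{P}(\tau'=\tau_0)\geq\theta_0:=\frac12\theta^{n_0}$. The token is in $D$ before time $\tau_U$, so for small $\epsilon$ it stays in $B_{3\varrho}(y_0)$ up to time $\tau'$.
\end{proof}

We now concatenate these strategies as in \cite{PS,H}. Given $\delta,\eta>0$, choose $k$ with $(1-\theta_0)^k\leq\eta$. Put $\varrho_1=\delta/3$, $\varrho_{i+1}=\varrho_i'/3$ and $\delta_0=\varrho_k'$. Starting in $\Omega\cap B_{\delta_0}(y_0)$, the player uses Lemma \ref{round} with the radii $\varrho_k,\ldots,\varrho_1$ in turn. A round that does not end the game leaves the token at an admissible starting point for the next round. Conditionally on the past, each round ends the game with probability at least $\theta_0$. Hence, for all small $\epsilon$:
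\begin{equation}\label{strong}
\mathbb{P}\big(\tau_0<\infty\ \mbox{ and }\ x_0,\ldots,x_{\tau_0}\in B_\delta(y_0)\big)\geq1-\eta.
\end{equation}
In particular, every $p$-regular point is game-regular.

\section{General open sets: a proof of Theorem \ref{any} and necessity in Theorem \ref{wiener}}\label{secany}

{\bf 1.} The solution and the game values are $1$-Lipschitz functions of the data in the supremum norm. We may therefore assume that $F$ and $\Psi$ are Lipschitz, with $-M\leq\Psi\leq F\leq M$ in $\R^N$. Then $G\leq F$, with equality outside $\Omega$.

Fix $\eta>0$. By \eqref{strong}, each $p$-regular point $y$ is the center of an open ball $B^y$ such that, for small $\epsilon$ and from any $x\in\Omega\cap B^y$:
\begin{itemize}
\item Player II can keep the expected payoff below $F(x)+\eta$, whatever the stopping time;
\item Player I, waiting until $\tau_0$, can keep it above $F(x)-\eta$.
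\end{itemize}
Call these the \emph{local strategies}. The compact set $\partial\Omega\setminus\bigcup_yB^y$ has $p$-capacity zero, by the Kellogg property. So there is a Lipschitz $\psi:\R^N\to[0,1]$, with $\|\psi\|_{W^{1,p}}\leq\eta$, that equals $1$ in an open neighborhood $\mathcal{O}$ of this set. By compactness there is $t\in(0,\eta)$ such that $\Omega\setminus\Omega_{2t}$ is covered by $\mathcal{O}$ and finitely many balls $B^y$. Put:
$$F^+=F+2M\psi,\qquad F^-=\max\{F-2M\psi,\Psi\}.$$
Then $\Psi\leq F^-\leq F\leq F^+$, and in $\mathcal{O}$ we have $F^+\geq M$ and $F^-=\Psi$. Let $u^\pm$ solve the obstacle problem in $\Omega_t$, with data $F^\pm$ and $\Psi$. Since $\Omega_t$ satisfies the exterior ball condition, $u^\pm$ are uniformly continuous on $\R^N$.

\smallskip

{\bf 2.} We claim that, uniformly in $\Omega$ as $\epsilon\to0$:
\begin{equation}\label{squeeze}
u^--\eta-o(1)\leq u^\epsilon_I\leq u^\epsilon_{II}\leq u^++\eta+o(1).
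\end{equation}
Player II uses Lemma \ref{strategy} with $v=-u^+$ and $U=\Omega_t$. If $\tau\leq\tau_U$, the payoff is at most $u^+(x_\tau)$. Otherwise, for small $\epsilon$ the point $x=x_{\tau_U}$ lies in $\Omega\setminus\Omega_{2t}$, and $F^+(x)\leq u^+(x)+o(1)$. If $x\in\mathcal{O}$, no payoff exceeds $F^+(x)$. If $x\notin\mathcal{O}$, Player II switches to a local strategy, and the conditional expected payoff is at most $F^+(x)+\eta$. Altogether, the expected payoff is at most:
$$\E[u^+(x_{\tau\wedge\tau_U})]+\eta+o(1)\leq u^+(x_0)+\eta+o(1).$$

Player I uses Lemma \ref{strategy} with $v=u^-$ and $U=\Omega_t\cap\{u^->\Psi\}$. Let $x=x_{\tau_U}$. If $x\notin\Omega$, or if $x$ is within distance $2R\epsilon$ of a point where $u^-=\Psi$, then Player I stops and collects at least $u^-(x)-o(1)$. Otherwise $x\in\Omega\setminus\Omega_{2t}$ and $F^-(x)\geq u^-(x)-o(1)$. If $x\in\mathcal{O}$, Player I stops and collects $\Psi(x)=F^-(x)$. If $x\notin\mathcal{O}$, a local strategy yields at least $F^-(x)-\eta$ in conditional expectation. This proves \eqref{squeeze}.

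\smallskip

{\bf 3.} It remains to show that $u^\pm\to u$ locally uniformly in $\Omega$ as $\eta\to0$. Take $\eta_j\to0$, fix one sign, and write $u_j,F_j,t_j$ for the corresponding objects. Then $F_j\to F$ in $W^{1,p}(\Omega)$ and $t_j\to0$. Choose $\phi_j\in\mathcal{C}_0^\infty(\Omega_{t_j})$ converging to $u-F$ in $W^{1,p}(\Omega)$. The functions $\max\{F_j+\phi_j,\Psi\}$ compete with $u_j$ and converge to $u$ in $W^{1,p}(\Omega)$. Thus:
$$\limsup_{j\to\infty}\int_\Omega|\nabla u_j|^p\leq\int_\Omega|\nabla u|^p.$$
Since $u_j-F_j\in W_0^{1,p}(\Omega)$ and $u_j\geq\Psi$, the sequence $u_j$ is bounded in $W^{1,p}(\Omega)$, and each of its weak limit points competes with $u$. By lower semicontinuity and uniqueness of the minimizer, $u_j\rightharpoonup u$. Finally $|u_j|\leq3M$, so the interior H\"older estimate makes the convergence locally uniform. Theorem \ref{any} follows from \eqref{squeeze}.

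\smallskip

{\bf 4.} Let $y$ be game-regular. Take a bounded, uniformly continuous $F$, and let $\Psi$ be the constant $\inf F$. By choosing $\tau=\tau_0$, Player I secures, for each $\eta>0$, that $u^\epsilon_I\geq F(y)-\eta$ in some set $\Omega\cap B_{\delta_0}(y)$ and for all small $\epsilon$. By Theorem \ref{any} the same bound holds for $H_\Omega F$. Hence $\liminf_{x\to y}H_\Omega F(x)\geq F(y)$. Applying this also to $-F$, we see that $y$ is $p$-regular. The proof of Theorem \ref{wiener} is complete. \qed

\section{Appendix: a proof of Lemma \ref{games}}

Given $x\in\Omega$, let $y\in\partial\Omega$ be a nearest boundary point, selected in a Borel way. Let $e$ be the direction of $y-x$, and write $d=d(x)$.

\smallskip

{\bf 1.} In Game A, properties (i) and (iii) hold with $\kappa=\alpha$. Property (ii) follows from:
$$(N+p)\,\Sigma_z=I+(p-2)\,z\otimes z=|z|^2a_{\hat z}+\frac{1-|z|^2}{N+p-2}\sum_{i=1}^Na_{e_i}.$$
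For (iv) with $p>2$, the player aims at $y$ if $d<\epsilon$, and at $x+\frac\epsilon2e$ otherwise. This move is carried out with probability $\alpha/2$.

Let $p=2$. If $d<\epsilon/2$, then $B_{\epsilon/2}(y)\subset B_\epsilon(x)$, so the token leaves $\Omega$ with probability at least $2^{-N}c_\Omega$. If $d\geq\epsilon/2$, it lands in $B_{\epsilon/4}(x+\frac\epsilon2e)$ with probability $4^{-N}$, and its distance to $y$ is then at most $d-\epsilon/4$.

\smallskip

{\bf 2.} In Game B, property (i) holds with $\kappa=1$. The covariance matrix of $Z$ is diagonal, and its last $N-1$ diagonal entries are equal. Hence $\Sigma_z=\E[Z_2^2]\,|z|^2a_{\hat z}$, which gives (ii). For (iii), choose the orthogonal maps $O,O'$ associated with $z,z'$ so that $|O-O'|\leq C|\hat z-\hat z'|$. Then $\big||z|O-|z'|O'\big|\leq C|z-z'|$, and we use the same $Z$ for both measures.

If $d\leq\Lambda\epsilon$, the game ends at the next step. Otherwise the player takes $z=e/\Lambda$. With probability at least $\frac12\mathbb{P}(Z_1\geq0)>0$, the displacement $h$ satisfies $|h|\leq\epsilon$ and $h\cdot e\geq\epsilon/\Lambda$. In that case:
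$$|x+h-y|^2\leq d^2-\frac{2d\epsilon}{\Lambda}+\epsilon^2\leq d^2-\frac{d\epsilon}{\Lambda}\leq\Big(d-\frac{\epsilon}{2\Lambda}\Big)^2,$$
which proves (iv). \qed

\end{document}
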